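\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Free KMT theorem]{Sharp Koml\'os--Major--Tusn\'ady theorem in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54, 60F17, 49Q22}
\keywords{Strong approximation, free central limit theorem, Biane--Voiculescu metric, stochastic localization, conjugate variables, Bessel's inequality}

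\begin{abstract}
For free copies $(X_i)_{i\ge1}$ of a bounded standardized self-adjoint $d$-tuple, we determine how closely the partial sums can follow those of a free semicircular sequence in a tracial von Neumann algebra. One coupling has error $O(\sqrt{\log n})$ in operator norm, at all times $n$ and in all directions. If some joint third moment is non-zero, no coupling has an error of smaller order, even in $L^2$. If the third moments vanish, the error is bounded for all time by a universal multiple of $\|\sum_aX_{1,a}^2\|^{1/2}$. The proof uses a semicircular observation process, an explicit formula for conjugate variables, and the Haar basis.

We also obtain a dimension free central limit theorem in operator norm. Finally, we show that a free sequence differs from a semicircular one by a bounded coboundary exactly when its third moments vanish.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
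\tableofcontents

\section{Introduction and main results}

Let $X_i$, $i\ge1$, be centered and identically distributed with unit variance, and let $G_i$ be a standard Gaussian sequence on the same space. Strong approximation asks how small
\begin{equation}\label{eq:error}
E_n=\sum_{i=1}^n(X_i-G_i)
\end{equation}
can be made for all $n$ at once. For classically independent variables with an exponential moment, Koml\'os, Major and Tusn\'ady \cite{KMT1,KMT2} achieve $E_n=O(\log n)$ almost surely, and \cite{Zaitsev} extends this to vectors. The order $o(\log n)$ is impossible unless the $X_i$ are Gaussian \cite{Bartfai}. In free probability the Gaussian law is replaced by the semicircle law \cite{V85}, and the sum at a single time is well understood. In one variable, \cite{BV95} proves convergence of the densities and of the supports, and \cite{CG} gives the Berry--Esseen rate. In several variables the relevant notion of coupling is that of Biane and Voiculescu \cite{BiV}, where both tuples are placed in one tracial von Neumann algebra. Convergence in their Wasserstein metric is much stronger than convergence of moments \cite{GJNS}. Free Stein kernels \cite{FN,Cebron,CFM} give the rate $n^{-1/2}$ for the normalized sum in the quadratic version of this metric.

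For the whole sequence of partial sums, the free invariance principle \cite{Speicher} gives convergence in moments to free Brownian motion. It provides no coupling. The single-time estimates, applied block by block, only lead to an error of order $n^{1/4}$ (Section~\ref{sec:earlier}). This leaves the \textbf{problem} of finding the free counterpart of the Koml\'os--Major--Tusn\'ady theorem, that is, the best possible order of \eqref{eq:error} in operator norm. We know of no earlier bound of logarithmic order, even in one variable.

Theorem~\ref{thm:main} solves this problem for bounded tuples of any size. The answer differs from the classical one. The optimal order is $\sqrt{\log n}$ when a third moment is non-zero, and the error stays bounded otherwise. As in \cite{KMT1}, we couple Haar coefficients from long intervals to short ones. The conditional quantile transform used there has no meaning for non-commuting variables. We replace it by the innovation coupling of stochastic localization \cite{Eldan,EMZ,Lehec}, in the form given in \cite[Proposition~3.1]{Ruan}, which compares the posterior mean with the posterior mean under a Gaussian prior. Its error is controlled by conjugate variables. We construct these as a series of reduced words, and bound the coefficients by Bessel's inequality, as is done for Hermite coefficients in \cite{FSWW,Ruan}.

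The closest earlier constructions are the free transport maps of \cite{GS}, the triangular maps with operator norm estimates of \cite{Jekel}, and the transport inequality of \cite{Dabrowski}. The first two require a free Gibbs law with a regular convex potential. The third bounds the error in $L^2$. We use none of them.

\subsection{notations}

A \emph{tracial space} $(\M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. We write $\|z\|$ for the operator norm, $\|z\|_2=\tau(z^*z)^{1/2}$, and $W^*(\cdot)$ for the generated von Neumann algebra. The Euclidean norm of a vector or a tensor is $|\cdot|$. A \emph{tuple} is a family $y=(y_1,\dots,y_d)$ of self-adjoint elements, and $y(\theta)=\sum_a\theta_ay_a$ for $\theta\in\C^d$. The letters $C,c$ denote positive universal constants. A term $O(r)$ has operator norm at most $Cr$, unless another dependence is indicated.

The free cumulants are denoted by $\kappa_k$. We use the following facts from \cite[Lectures 10, 11, 13]{NS}.
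\begin{enumerate}
\item[(F1)] A moment $\tau(z_1\cdots z_k)$ is the sum of the products of cumulants $\kappa_\pi$ over the non-crossing partitions $\pi$ of $\{1,\dots,k\}$. Conversely, $\kappa_k$ is a linear combination of the corresponding products of moments, and the absolute values of the coefficients sum to at most $16^k$.
\item[(F2)] If each argument of a cumulant belongs to one of several free subalgebras, and two different subalgebras occur, then the cumulant is zero.
\item[(F3)] The cumulant $\kappa_{k+1}(z_1\cdots z_m,y_1,\dots,y_k)$ is the sum of $\kappa_\pi(z_1,\dots,z_m,y_1,\dots,y_k)$ over the non-crossing partitions $\pi$ all of whose blocks contain some $z_r$.
\end{enumerate}

A \emph{standard semicircular tuple} $s$ has $\kappa_2(s_a,s_b)=\delta_{ab}$ and no other non-zero cumulant. It satisfies $\|s(\theta)\|\le2|\theta|$. A \emph{free Brownian motion} $(B_t)_{t\ge0}$ is a family of tuples with $B_0=0$ and free increments, such that $(t-r)^{-1/2}(B_t-B_r)$ is standard semicircular for $r<t$. For real $f\in L^2(0,\infty)$, the Wiener integral $\int f\,dB$ is defined as a limit in norm. It is semicircular with variance $\int f^2$, see \cite{BS}.

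\subsection{main result}

We fix a tuple $x$ with $\tau(x_a)=0$ and $\tau(x_ax_b)=\delta_{ab}$, and set
\begin{equation}\label{eq:beta}
\beta=\Big\|\sum_{a=1}^dx_a^2\Big\|^{1/2},\qquad
\Gamma_{abc}=\tau(x_ax_bx_c),\qquad
(\Gamma\theta)_{bc}=\tau(x(\theta)x_cx_b).
\end{equation}
Then $\beta\ge\sqrt d$ and $\|x(\theta)\|\le\beta|\theta|$. We will see in Lemma~\ref{lem:bessel} that $|\Gamma\theta|\le\beta|\theta|$.

A \emph{coupling} is a tracial space that contains free copies $(X_i)_{i\ge1}$ of $x$ and free standard semicircular tuples $(G_i)_{i\ge1}$. No relation between the two sequences is prescribed. Its error $E_n$ is the tuple \eqref{eq:error}.

\begin{theorem}\label{thm:main}
(i) There is a coupling such that, for all $n\ge1$ and all unit vectors $\theta\in\C^d$,
\begin{equation}\label{eq:upper}
\|E_n(\theta)\|\le C\beta+C|\Gamma\theta|\big(\sqrt{\log n}+\log d\big).
\end{equation}
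(ii) There is $n_0$, depending only on the law of $x$, such that every coupling satisfies
\begin{equation}\label{eq:lower}
\max_{k\le n}\Big(\sum_{a=1}^d\|E_{k,a}\|_2^2\Big)^{1/2}\ge c\,|\Gamma|\sqrt{\log n},\qquad n\ge n_0.
\end{equation}
\end{theorem}

\begin{remark}
For the coordinate vectors $e_a$ we have $\sum_a|\Gamma e_a|^2=|\Gamma|^2$. Hence the coefficients of $\sqrt{\log n}$ in \eqref{eq:upper} and \eqref{eq:lower} agree up to a universal factor. If $\Gamma=0$, then
\[
\sup_{n\ge1}\ \sup_{|\theta|=1}\|E_n(\theta)\|\le C\beta .
\]
For $d=1$ every coupling has $\|E_1\|\ge\beta-2$, so the term $\beta$ is also needed. We do not know whether the term $\log d$ can be dropped.
\end{remark}

\section{Estimates of the score}

Let $D$ be a tuple and $\G$ a family of self-adjoint elements of $\M$. A linear map $\xi:\C^d\to\M$ is called a \emph{score of $D$ given $\G$} if
\[
\kappa_2(\xi(\theta),D_a)=\theta_a,\qquad 1\le a\le d,
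\]
and all other cumulants $\kappa_{k+1}(\xi(\theta),z_1,\dots,z_k)$ vanish, where $k\ge0$ and each $z_j$ is a member of $\G$ or a component of $D$. When $\G$ is empty we speak of a score of $D$. This is the cumulant description \cite{NSS} of Voiculescu's conjugate variables \cite{V98}, except that $\xi(\theta)$ need not lie in $W^*(\G,D)$. A standard semicircular tuple is its own score. The next estimate says that a normalized sum nearly is.

\begin{theorem}\label{thm:score}
Let $C_0=2^{34}$ and $N\ge C_0\beta^2$. Let $X_1,\dots,X_N$ be free copies of $x$ and $Y=N^{-1/2}\sum_iX_i$. Then $Y$ has a score $\xi$ with values in $W^*(X_1,\dots,X_N)$ such that, for $|\theta|=1$,
\begin{align}
\|Y(\theta)-\xi(\theta)\|&\le C\Big(\frac{|\Gamma\theta|}{\sqrt N}+\frac{\beta^2}{N}\Big),\label{eq:first}\\
Y(\theta)-\xi(\theta)&=\frac1{\sqrt N}\sum_{b,c}(\Gamma\theta)_{bc}(Y_bY_c-\delta_{bc})+O\Big(\frac{\beta^2}N\Big).\label{eq:second}
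\end{align}
\end{theorem}

Section~\ref{sec:observation} converts a score into a coupling. Theorem~\ref{thm:score} itself is proved in Sections~\ref{sec:words}--\ref{sec:inversion}.

\section{Semicircular observation and the coupling error}\label{sec:observation}

Let $\xi$ be a score of $D$ given $\G$ in $\M$. Let $B$ be a free Brownian motion that is free from $\M$. We observe $D$ through
\[
O_t=tD+B_t,\qquad \F_t=W^*(\G,\ O_u:u\le t).
\]
Write $\E_t$ for the trace preserving conditional expectation onto $\F_t$. It is a contraction for the operator norm.

For fixed $z$, the $L^2$ martingale $t\mapsto\E_tz$ has at most countably many discontinuities. Its integrals are therefore defined in $L^2$. Operator norm balls are closed and convex in $L^2$, so these integrals obey the triangle inequality in operator norm. Define the tuples
\[
m_t=\E_tD,\qquad V_t=O_t-\int_0^tm_u\,du .
\]

\begin{proposition}\label{prop:observation}
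The process $V$ is a free Brownian motion, free from $W^*(\G)$ and contained in $W^*(\G,D,B)$. Let
\[
s_t=\int_0^t\frac{dV_u}{1+u},\qquad s=\int_0^\infty\frac{dV_u}{1+u}.
\]
Then $s$ is a standard semicircular tuple, and for every $\theta\in\C^d$,
\begin{equation}\label{eq:identity}
D(\theta)-s(\theta)=\int_0^\infty\E_t\big[D(\theta)-\xi(\theta)\big]\frac{dt}{(1+t)^2}.
\end{equation}
Moreover, for every $t\ge0$,
\begin{equation}\label{eq:contract}
\max\big\{\|D(\theta)-s(\theta)\|,\ \|m_t(\theta)-s_t(\theta)\|\big\}\le\|D(\theta)-\xi(\theta)\|.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1}. The first assertion is an instance of the free L\'evy characterization \cite{BCG}. We check it directly. Fix $r\ge0$ and put $Z_t=V_t-V_r\in\F_t$ for $t\ge r$. For $q_1,\dots,q_k\in\F_r$, consider
\[
f(t)=\tau(q_1Z_{t,a_1}\cdots q_kZ_{t,a_k}).
\]
For $\delta>0$ we have
\[
Z_{t+\delta}-Z_t=(B_{t+\delta}-B_t)+\int_t^{t+\delta}(D-m_u)\,du .
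\]
The first term is free from $\F_t$, and its components have norm $2\sqrt\delta$. The components of the second term have norm at most $2\delta\max_a\|D_a\|$.

Expand $f(t+\delta)$ in these two terms. The part linear in the Brownian increment has trace zero by freeness. The part linear in the integral has trace zero because $\tau(q(D_a-m_{u,a}))=0$ for $q\in\F_t\subset\F_u$. The part quadratic in the Brownian increment is given by
\[
\tau\big(q(B_{t+\delta,a}-B_{t,a})q'(B_{t+\delta,b}-B_{t,b})\big)=\delta\,\delta_{ab}\,\tau(q)\tau(q'),\qquad q,q'\in\F_t .
\]
All remaining terms are bounded by a multiple of $\delta^{3/2}$, locally uniformly in $t$. Summing over a fine partition of $[r,t]$, we get for $k\ge1$
\begin{equation}\label{eq:recursion}
f(t)=\int_r^t\sum_{j<l}\delta_{a_ja_l}\,\tau(w_{jl}(u))\,\tau(w'_{jl}(u))\,du .
\end{equation}
Here $w_{jl}(u)$ is the part of the word $q_1Z_{u,a_1}\cdots q_kZ_{u,a_k}$ strictly between the $j$-th and the $l$-th letter $Z$. The word $w'_{jl}(u)$ is what remains after this part and the two letters are deleted.

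By induction on $k$, the equations \eqref{eq:recursion} determine all these moments. The same computation shows that they hold for a free Brownian motion started at time $r$ and free from $\F_r$. Therefore $V_t-V_r$ is semicircular with variance $t-r$ and is free from $\F_r$. Since $V$ is adapted and $\F_0=W^*(\G)$, the first assertion follows. The tuple $s$ is standard because $\int_0^\infty(1+u)^{-2}du=1$.

\textbf{2}. Fix $t$. Consider the cumulants whose first argument is $\xi(\theta)$ and whose other arguments are members of $\G$ or components of $O_u$, $u\le t$. By (F2) and the definition of a score, the only non-zero ones are $\kappa_2(\xi(\theta),O_{u,a})=u\theta_a$. Exactly the same holds with $B_t(\theta)$ in place of $\xi(\theta)$. By (F1), the difference $\xi(\theta)-B_t(\theta)$ is thus orthogonal to every monomial in the generators of $\F_t$. Hence $\E_t\xi(\theta)=\E_tB_t(\theta)$.

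Put $A_t=(1+t)m_t-O_t$. Since $(1+t)D-O_t=D-B_t$, we obtain
\begin{equation}\label{eq:residual}
A_t(\theta)=\E_t\big[D(\theta)-\xi(\theta)\big].
\end{equation}

\textbf{3}. Integration by parts gives
\[
s_t=\frac{O_t}{1+t}+\int_0^t\frac{O_u\,du}{(1+u)^2}-\int_0^t\frac{m_u\,du}{1+u}
=\frac{O_t}{1+t}-\int_0^t\frac{A_u\,du}{(1+u)^2}.
\]
As $t\to\infty$, the tuple $O_t/(1+t)$ tends to $D$ in norm. This proves \eqref{eq:identity}. The same formula yields
\[
m_t-s_t=\frac{A_t}{1+t}+\int_0^t\frac{A_u\,du}{(1+u)^2}.
\]
Here and in \eqref{eq:identity} the weights have total mass one. So \eqref{eq:contract} follows from \eqref{eq:residual}.
\end{proof}

\section{Reduced words and expansion at the summand scale}\label{sec:words}

Let $X_1,\dots,X_N$ be free copies of $x$, with $N\ge2$. Put $\A_i=W^*(X_i)$, $Y=N^{-1/2}\sum_iX_i$ and $\eps=\beta/\sqrt N$. A sequence of indices $(i_1,\dots,i_m)$ is \emph{reduced} if neighbouring indices differ. For $g\in(\C^d)^{\otimes m}$, define
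\begin{equation}\label{eq:W}
W_m(g)=N^{-m/2}\sum_{(i_1,\dots,i_m)\text{ reduced}}\ \sum_{a_1,\dots,a_m}g_{a_1\dots a_m}X_{i_1,a_1}\cdots X_{i_m,a_m}.
\end{equation}
In particular $W_1(\theta)=Y(\theta)$.

The first lemma contains inequalities of Voiculescu and Haagerup type \cite{V86,Haagerup,RX}. We include the standard argument because we need constants that do not depend on $d$.

\begin{lemma}\label{lem:norm}
For centered $z_i\in\A_i$,
\begin{equation}\label{eq:voiculescu}
\Big\|\sum_iz_i\Big\|\le2\Big(\sum_i\|z_i\|_2^2\Big)^{1/2}+\max_i\|z_i\|.
\end{equation}
For $m\ge1$,
\begin{equation}\label{eq:haagerup}
\|W_m(g)\|\le(m+1+m\eps)|g|.
\end{equation}
For $h\in\C^d\otimes\C^d$,
\begin{equation}\label{eq:wick}
\Big\|W_2(h)-\sum_{b,c}h_{bc}(Y_bY_c-\delta_{bc})\Big\|\le2(\eps+\eps^2)|h|.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1}. Let $W^*(X_1,\dots,X_N)$ act on its $L^2$ space by left multiplication. Let $P_i$ be the projection onto the closed span of the reduced products of centered elements whose first factor lies in $\A_i$. These projections are mutually orthogonal, and
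\[
(1-P_i)z(1-P_i)=\tau(z)(1-P_i),\qquad z\in\A_i.
\]
For centered $z\in\A_i$ put $L(z)=P_iz(1-P_i)$. Then, for centered $z,z'\in\A_i$,
\begin{equation}\label{eq:split}
z=L(z)+P_izP_i+L(z^*)^*,\qquad L(z)^*L(z')=\tau(z^*z')(1-P_i).
\end{equation}
The operators $L(z_i)$ have orthogonal ranges, so $\|\sum_iL(z_i)\|^2\le\sum_i\|z_i\|_2^2$. The same holds for $z_i^*$. The operator $\sum_iP_iz_iP_i$ is an orthogonal direct sum. This proves \eqref{eq:voiculescu}.

\textbf{2}. By \eqref{eq:split}, the operators $L(X_{i,a})$ are partial isometries with mutually orthogonal ranges. Write $L_u$ for the product of such operators along a string $u$ of index pairs $(i,a)$. By iteration, $\sum_uL_uL_u^*\le1$ when $u$ runs over the strings of a given length. Hence, for strings $u$ and $v$ of two given lengths and arbitrary operators $Z_{uv}$,
\begin{equation}\label{eq:rowcolumn}
\Big\|\sum_{u,v}L_uZ_{uv}L_v^*\Big\|\le\Big(\sum_{u,v}\|Z_{uv}\|^2\Big)^{1/2}.
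\end{equation}

Split each letter in \eqref{eq:W} according to \eqref{eq:split}. Since $P_iP_j=0$ for $i\ne j$, a factor of the second or third kind can only be followed by a factor of the third kind. There remain $m+1$ patterns with no factor of the second kind, and $m$ patterns with exactly one.

For a pattern of the first group the $Z_{uv}$ are scalars, and \eqref{eq:rowcolumn} gives the bound $|g|$. For a pattern of the second group,
\[
Z_{uv}=N^{-m/2}\sum_iP_iX_i(g_{uv})P_i .
\]
Here $g_{uv}\in\C^d$ is the slice of $g$ selected by $u$ and $v$, and $i$ runs over the indices that make the whole sequence reduced. Thus $\|Z_{uv}\|\le N^{-m/2}\beta|g_{uv}|$. Each slice occurs at most $N^{m-1}$ times, so \eqref{eq:rowcolumn} gives the bound $\eps|g|$. This proves \eqref{eq:haagerup}.

\textbf{3}. Up to sign, the difference in \eqref{eq:wick} is $N^{-1}\sum_i(z_i-\tau(z_i))$, where $z_i=\sum_bX_{i,b}X_i(h_b)$ and $h_b$ is the $b$-th row of $h$. We have
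\[
z_i^*z_i\le\beta^2\sum_bX_i(h_b)^*X_i(h_b),
\]
and therefore
\begin{equation}\label{eq:diagonal}
\|z_i\|_2\le\beta|h|,\qquad\|z_i\|\le\beta^2|h|.
\end{equation}
Now \eqref{eq:wick} follows from \eqref{eq:voiculescu}.
\end{proof}

We next record the cumulants of an element against $Y$. Let $\mathcal T=\prod_{k\ge0}(\C^d)^{\otimes k}$ be the algebra of formal tensor series. Define $F(z)=(F_k(z))_{k\ge0}\in\mathcal T$ by
\[
F_k(z)_{a_1\dots a_k}=\kappa_{k+1}(z,Y_{a_k},\dots,Y_{a_1}).
\]
A linear map $\xi$ is a score of $Y$ exactly when $F(\xi(\theta))=\theta$ for all $\theta$.

Put $R\theta=F(Y(\theta))$ and $R_k\theta=F_k(Y(\theta))$. By (F2),
\begin{equation}\label{eq:R}
(R_k\theta)_{a_1\dots a_k}=N^{-(k-1)/2}\kappa_{k+1}(x(\theta),x_{a_k},\dots,x_{a_1}),\qquad
F\big(N^{-1/2}X_i(\theta)\big)=\frac{R\theta}N .
\end{equation}
Thus $R_0=0$, $R_1$ is the identity, and $R_2\theta=N^{-1/2}\Gamma\theta$.

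\begin{lemma}\label{lem:bessel}
We have $|\Gamma\theta|\le\beta|\theta|$, and $|R_k\theta|\le(2^{12}\eps)^{k-1}|\theta|$ for $k\ge2$.
\end{lemma}

\begin{proof}
The elements $x_a$ are orthonormal in $L^2$. For $j\ge1$, apply Bessel's inequality in the last index and then use $\sum_ax_a^2\le\beta^2$ repeatedly. This gives
\begin{equation}\label{eq:bessel}
\sum_{a_1,\dots,a_j}|\tau(zx_{a_1}\cdots x_{a_j})|^2
\le\sum_{a_1,\dots,a_{j-1}}\|zx_{a_1}\cdots x_{a_{j-1}}\|_2^2\le\beta^{2(j-1)}\|z\|_2^2 .
\end{equation}
The case $j=2$, $z=x(\theta)$ is the first assertion.

Expand the cumulant in \eqref{eq:R} by (F1). Up to a permutation of indices, each partition contributes a tensor product of moment tensors, one for each block. The contribution is zero if $x(\theta)$ is a singleton. Otherwise we apply \eqref{eq:bessel} with $z=x(\theta)$ to its block, and with $z=1$ to the other blocks. Since $\beta\ge1$, the product has norm at most $\beta^{k-1}|\theta|$. Hence $|R_k\theta|\le16^{k+1}\eps^{k-1}|\theta|$. Finally $k+1\le3(k-1)$ for $k\ge2$.
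\end{proof}

The reason for using reduced words is that $F$ is multiplicative on them.

\begin{lemma}\label{lem:product}
For $m\ge1$ and $g\in(\C^d)^{\otimes m}$,
\begin{equation}\label{eq:product}
F(W_m(g))=(1-1/N)^{m-1}R^{\otimes m}g .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1}. Let $z_r\in\A_{i_r}$ be centered, with $(i_1,\dots,i_m)$ reduced. Expand
\[
\kappa_{k+1}(z_1\cdots z_m,Y_{a_k},\dots,Y_{a_1})
\]
by (F3). Suppose that some block of $\pi$ contains two letters $z_r,z_{r'}$ with $r<r'$. Among all such pairs choose one with $r'-r$ minimal. If $r'=r+1$, the cumulant of this block vanishes by (F2), once each $Y$ is expanded as a sum. If $r'>r+1$, the block of $z_{r+1}$ lies strictly between $z_r$ and $z_{r'}$. By minimality it is a singleton, and it contributes $\tau(z_{r+1})=0$.

\textbf{2}. We may therefore assume that every block contains exactly one letter $z_r$. Because $\pi$ is non-crossing, $z_1$ is then joined to the letters $Y_{a_j}$ with $j$ in an initial interval of $\{1,\dots,k\}$, $z_2$ to those in the next interval, and so on. Every such division into intervals occurs once. Hence
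\[
F(z_1\cdots z_m)=F(z_1)\otimes\cdots\otimes F(z_m).
\]
There are $N(N-1)^{m-1}$ reduced sequences. So \eqref{eq:product} follows from the second formula in \eqref{eq:R}.
\end{proof}

\section{Inversion of the expansion}\label{sec:inversion}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
\textbf{1}. Define linear maps $H_m:\C^d\to(\C^d)^{\otimes m}$ as follows. Let $H_1$ be the identity, and for $m\ge2$ let
\begin{equation}\label{eq:H}
H_m=-\sum_{k=2}^m\ \sum_{\substack{j_1+\dots+j_k=m\\ j_1,\dots,j_k\ge1}}(H_{j_1}\otimes\cdots\otimes H_{j_k})R_k .
\end{equation}
In particular $H_2\theta=-N^{-1/2}\Gamma\theta$.

The maps $R$ and $H=\sum_mH_m$ extend by substitution to algebra endomorphisms $\widehat R$ and $\widehat H$ of $\mathcal T$. Equation \eqref{eq:H} says that $\widehat H\widehat R$ fixes $\C^d$, so it is the identity. The map $\widehat R$ is invertible, since it changes a homogeneous tensor only by terms of higher degree. Thus $\widehat R\widehat H$ is also the identity, that is,
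\begin{equation}\label{eq:inverse}
\sum_{m\ge1}R^{\otimes m}H_m\theta=\theta .
\end{equation}

\textbf{2}. Put $\eta=2^{12}\eps$ and $p_M=\sum_{m\le M}\|H_m\|(8\eta)^{-m}$, where $\|H_m\|$ is the norm of a map between Euclidean spaces. By \eqref{eq:H} and Lemma~\ref{lem:bessel},
\[
\eta p_1=\frac18,\qquad \eta p_{M}\le\frac18+\sum_{k\ge2}(\eta p_{M-1})^k .
\]
Since $\frac18+\frac1{12}<\frac14$, induction gives $\eta p_M\le\frac14$ for all $M$. Consequently
\begin{equation}\label{eq:Hbound}
\|H_m\|\le2(8\eta)^{m-1}.
\end{equation}

\textbf{3}. The hypothesis $N\ge C_0\beta^2$ means that $16\eta\le1/2$. Define
\begin{equation}\label{eq:xi}
\xi(\theta)=\sum_{m\ge1}(1-1/N)^{1-m}\,W_m(H_m\theta).
\end{equation}
For $|\theta|=1$, the bounds \eqref{eq:haagerup} and \eqref{eq:Hbound} show that the $m$-th term has norm at most $2(2m+1)(16\eta)^{m-1}$. The series therefore converges in norm, and the terms with $m\ge3$ sum to $O(\eps^2)$.

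Each $F_k$ is norm continuous. By Lemma~\ref{lem:product} and \eqref{eq:inverse} we get $F(\xi(\theta))=\theta$, so $\xi$ is a score of $Y$. Since $1/N\le\eps^2$ and $N^{-1/2}|\Gamma\theta|\le\eps$,
\[
Y(\theta)-\xi(\theta)=N^{-1/2}W_2(\Gamma\theta)+O(\eps^2).
\]
Now \eqref{eq:first} follows from \eqref{eq:haagerup}, and \eqref{eq:second} follows from \eqref{eq:wick}.
\end{proof}

\section{One coupling for all partial sums}\label{sec:haar}

We need one more standard estimate. Let $S(f)$ be a semicircular family indexed linearly by a real Hilbert space, with $\tau(S(f)S(g))=\langle f,g\rangle$. If $\langle f_j,g_j\rangle=0$ for each $j$, then for complex $\alpha_j$,
\begin{equation}\label{eq:chaos}
\Big\|\sum_j\alpha_jS(f_j)S(g_j)\Big\|\le3\,\Big|\sum_j\alpha_jf_j\otimes g_j\Big|.
\end{equation}
This is the degree two case of Bo\.zejko's inequality, see \cite[Section~5.3]{BS}. Indeed, on the full Fock space $S(f)=\ell(f)+\ell(f)^*$, where $\ell(f)$ is the creation operator. For $f\perp g$ we have
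\[
S(f)S(g)=\ell(f)\ell(g)+\ell(f)\ell(g)^*+\ell(f)^*\ell(g)^*,
\]
and each of the three resulting sums is bounded as in \eqref{eq:rowcolumn}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\textbf{1}. Let $N_0$ be the least power of two with $N_0\ge C_0\beta^2$. We first work with a finite horizon $2^K\ge2N_0$.

For a dyadic interval $I\subset\{1,\dots,2^K\}$, put $Y_I=|I|^{-1/2}\sum_{i\in I}X_i$. If $|I|\ge2$, let $I',I''$ be its halves and put $\varphi_I=|I|^{-1/2}(1_{I'}-1_{I''})$. Add one more index $o$, with $|o|=2^K$ and $\varphi_o\equiv2^{-K/2}$. The functions $\varphi_I$ form the Haar orthonormal basis. Let $D_I=\sum_i\varphi_I(i)X_i$. For $I\ne o$,
\begin{equation}\label{eq:rotation}
Y_{I'}=\frac{Y_I+D_I}{\sqrt2},\qquad Y_{I''}=\frac{Y_I-D_I}{\sqrt2}.
\end{equation}
Order the indices with $o$ first, and then by decreasing length, breaking ties arbitrarily. Call $I$ \emph{long} if $|I|\ge2N_0$, and \emph{short} otherwise.

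Take a free Brownian motion $B^I$ for each long $I$, and a standard semicircular tuple $s_I$ for each short $I$. Choose them mutually free and free from all the $X_i$. For long $I$, let $\G_I$ consist of the components of $D_J$ and of $B^J_t$, $t\ge0$, for all $J$ that precede $I$.

\textbf{2}. We construct a score $\xi_I$ of $D_I$ given $\G_I$. For $I=o$ it is provided by Theorem~\ref{thm:score}. For long $I\ne o$, let $\xi',\xi''$ be the scores of $Y_{I'},Y_{I''}$ from that theorem, and set
\[
\xi_I=\frac{\xi'-\xi''}{\sqrt2}.
\]

Each member of $\G_I$, and each component of $D_I$, has the form $Y_{I'}(p')+Y_{I''}(p'')+z$. Here $z$ lies in the algebra generated by the Brownian motions and by the $X_i$ with $i\notin I$. By (F2), the cumulants of $\xi_I(\theta)$ against such elements vanish except in order two. In order two the value is
\[
2^{-1/2}\sum_a\theta_a(p'_a-p''_a).
\]
For a member of $\G_I$ we have $p'=p''$, because $\varphi_J$ is constant on $I$ when $J$ precedes $I$. For $D_{I,a}$ we have $p'=-p''=e_a/\sqrt2$. So $\xi_I$ is the required score.

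Apply Proposition~\ref{prop:observation} to $D_I$, $\G_I$, $\xi_I$ and $B^I$. Denote the resulting objects by $V^I$, $\E_{I,t}$, $m_{I,t}$, $s_{I,t}$ and $s_I$. The process $V^I$ is free from $W^*(\G_I)$, and this algebra contains all earlier processes $V^J$. Therefore the $V^I$ are mutually free Brownian motions. The tuples $s_I$, for all long and short $I$, are then free and standard semicircular. An orthogonal change of variables preserves this property. Thus
\[
G_i=\sum_I\varphi_I(i)s_I,\qquad 1\le i\le2^K,
\]
are free standard semicircular tuples.

By \eqref{eq:first} and \eqref{eq:contract}, for long $I$ and $|\theta|=1$,
\begin{equation}\label{eq:node}
\max\big\{\|(D_I-s_I)(\theta)\|,\ \|(m_{I,t}-s_{I,t})(\theta)\|\big\}
\le C\Big(\frac{|\Gamma\theta|}{\sqrt{|I|}}+\frac{\beta^2}{|I|}\Big)\le\frac{C\beta}{\sqrt{|I|}}.
\end{equation}

\textbf{3}. We now identify the leading term of $D_I-s_I$ for a long interval $I\ne o$. The function $|I|^{-1/2}1_I$ is a linear combination of $\varphi_o$ and of the $\varphi_J$ with $J\supsetneq I$. The coefficients have absolute value $(|I|/|J|)^{1/2}$. Hence $Y_I$ belongs to $W^*(\G_I)$. Moreover $\widetilde Y_I=|I|^{-1/2}\sum_{i\in I}G_i$ is the same combination of the earlier tuples $s_J$. Summing \eqref{eq:node} over these $J$ gives
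\begin{equation}\label{eq:block}
\|(Y_I-\widetilde Y_I)(\theta)\|\le\frac{C\beta}{\sqrt{|I|}},\qquad|\theta|=1.
\end{equation}

Fix a unit vector $\theta$ and put $h=\Gamma\theta$. For tuples $y,z$, write
\[
Q(y,z)=\sum_{b,c}h_{bc}(y_bz_c+z_by_c).
\]
Summing over the rows of $h$, we obtain
\begin{equation}\label{eq:Qbound}
\|Q(y,z)\|\le2\sqrt d\,|h|\sup_{|\vartheta|=1}\|y(\vartheta)\|\sup_{|\vartheta|=1}\|z(\vartheta)\|.
\end{equation}
By \eqref{eq:rotation},
\[
Y_{I',b}Y_{I',c}-Y_{I'',b}Y_{I'',c}=Y_{I,b}D_{I,c}+D_{I,b}Y_{I,c}.
\]
So \eqref{eq:second}, applied to both halves, yields
\[
D_I(\theta)-\xi_I(\theta)=|I|^{-1/2}Q(Y_I,D_I)+O(\beta^2/|I|).
\]

Insert this in \eqref{eq:identity}. Since $Y_I$ belongs to $W^*(\G_I)$, we have $\E_{I,t}Q(Y_I,D_I)=Q(Y_I,m_{I,t})$. We replace $m_{I,t}$ by $s_{I,t}$ using \eqref{eq:node}, and then $Y_I$ by $\widetilde Y_I$ using \eqref{eq:block}. Both errors are bounded by \eqref{eq:Qbound}, because $\|Y_I(\vartheta)\|\le3$ and $\|s_{I,t}(\vartheta)\|\le2$ for unit vectors $\vartheta$. The result is
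\begin{equation}\label{eq:leading}
(D_I-s_I)(\theta)=\frac{Q(\widetilde Y_I,\sigma_I)}{\sqrt{|I|}}+O\Big(\frac{\beta^2+\sqrt d\,\beta|h|}{|I|}\Big),
\end{equation}
where
\[
\sigma_I=\int_0^\infty\frac{s_{I,t}\,dt}{(1+t)^2}=\int_0^\infty\frac{dV^I_u}{(1+u)^2}.
\]

\textbf{4}. Fix $n\le2^K$ and put $c_I=\sum_{i\le n}\varphi_I(i)$. Then
\[
E_n(\theta)=\sum_Ic_I(D_I-s_I)(\theta),\qquad |c_I|\le\frac{\min\{n,|I|\}}{\sqrt{|I|}}.
\]
Among the intervals of a given length, at most one has $c_I\ne0$. The index $o$ contributes at most $C\beta$, by \eqref{eq:node}. We divide the intervals into three groups.

The short intervals contribute $\sum_if(i)(X_i-G_i)(\theta)$, where $f=\sum_{I\text{ short}}c_I\varphi_I$. This function is the indicator of $\{1,\dots,n\}$ minus its averages over the dyadic intervals of length $N_0$. It is supported in one such interval and is bounded by one. By \eqref{eq:voiculescu}, the contribution has norm at most $4\sqrt{N_0}+\beta\le C\beta$.

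The long intervals with $|I|\le dN_0$ have at most $\log_2d$ different lengths. By the first bound in \eqref{eq:node}, they contribute at most $C|h|\log d+C\beta$.

For the intervals with $|I|>dN_0$ we use \eqref{eq:leading}. The remainders sum to at most
\[
C\,\frac{\beta^2+\sqrt d\,\beta|h|}{\sqrt{dN_0}}\le C\beta .
\]
In the leading terms, all components of the $\widetilde Y_I$ and the $\sigma_I$ belong to the semicircular family generated by the processes $V^J$. Write $\widetilde Y_{I,b}=S(f_{I,b})$ and $\sigma_{I,c}=S(g_{I,c})$. The vectors $g_{I,c}$ are mutually orthogonal and have length at most one. For fixed $I$, the vectors $f_{I,b}$ are orthonormal, and they are orthogonal to all $g_{I,c}$. So the tensors $f_{I,b}\otimes g_{I,c}$ are mutually orthogonal, and so are the tensors $g_{I,b}\otimes f_{I,c}$. Two applications of \eqref{eq:chaos} give
\[
\Big\|\sum_{|I|>dN_0}\frac{c_I}{\sqrt{|I|}}\,Q(\widetilde Y_I,\sigma_I)\Big\|
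\le6|h|\Big(\sum_{j\ge1}\min\{1,n2^{-j}\}^2\Big)^{1/2}\le C|h|\sqrt{1+\log n}.
\]
Since $|h|\le\beta$, these estimates prove \eqref{eq:upper} for $n\le2^K$, with a constant independent of $K$.

\textbf{5}. Set $X_i=G_i=0$ for $i>2^K$. The joint laws are tracial states on the algebra of non-commutative polynomials in countably many self-adjoint variables. All variables have norm at most $\max\{\beta,2\}$. Along a subsequence $K\to\infty$, every joint moment converges.

The GNS construction for the limit is a tracial space. In it, the $X_i$ are free copies of $x$ and the $G_i$ are free standard semicircular tuples, because both properties are conditions on moments. For a faithful trace we have
\[
\|z\|=\sup_j\tau((z^*z)^j)^{1/(2j)}.
\]
Hence \eqref{eq:upper} passes to the limit for every $n$ and every $\theta$.
\end{proof}

\section{Central limit theorem in operator norm and stationary couplings}\label{sec:stationary}

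At a single time, the argument gives a dimension free bound for the operator norm version of the Biane--Voiculescu metric. When $\Gamma=0$, the coupling of the whole sequence can be made invariant under the shift.

\begin{theorem}\label{thm:stationary}
(i) Let $Y$ be the normalized sum of $n$ free copies of $x$. In some tracial space there is a standard semicircular tuple $s$ such that, for all unit vectors $\theta$,
\begin{equation}\label{eq:clt}
\|Y(\theta)-s(\theta)\|\le C\Big(\frac{|\Gamma\theta|}{\sqrt n}+\frac{\beta^2}n\Big).
\end{equation}
(ii) Suppose that $\Gamma=0$. There are a tracial space, a trace preserving automorphism $\alpha$, and tuples $X_0,G_0,U$ with the following properties. The tuples $\alpha^i(X_0)$, $i\in\mathbb Z$, are free copies of $x$. The tuples $\alpha^i(G_0)$, $i\in\mathbb Z$, are free and standard semicircular. Finally,
\begin{equation}\label{eq:coboundary}
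X_0-G_0=\alpha(U)-U,\qquad\|U(\theta)\|\le C\beta|\theta|.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{1}. If $n\ge C_0\beta^2$, then \eqref{eq:clt} follows from \eqref{eq:first} and \eqref{eq:contract}, with $\G$ empty. Otherwise any $s$ will do, because \eqref{eq:voiculescu} bounds the left side by $4+\beta/\sqrt n\le C\beta^2/n$.

\textbf{2}. Take the coupling of Theorem~\ref{thm:main}(i), and set $X_i=G_i=E_i=0$ for $i\le0$. Let $\tau_k$ be the joint law of $(X_{i+k},G_{i+k},E_{i+k})_{i\in\mathbb Z}$. All these tuples are uniformly bounded. So the averages $m^{-1}\sum_{k=1}^m\tau_k$ have a limit along a subsequence. The limit is a shift invariant tracial state, and the shift extends to a trace preserving automorphism $\alpha$ of its GNS algebra.

A fixed polynomial in the variables $X_i$ alone has the correct value under $\tau_k$ for all large $k$. The same is true for the $G_i$. The relation $X_0-G_0=E_0-E_{-1}$ and the bound $\|E_{-1}(\theta)\|\le C\beta|\theta|$ hold under every $\tau_k$ with $k\ge1$. They pass to the limit, which gives \eqref{eq:coboundary} with $U=E_{-1}$.
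\end{proof}

\section{Sharp error for the partial sums}\label{sec:sharp}

\subsection{The lower bound}

An interval of length $\ell$ carries third moments $\ell\Gamma$, and the error must account for them. We show that the resulting demands at different dyadic scales are almost orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
\textbf{1}. Assume that $\Gamma\ne0$. Denote the left side of \eqref{eq:lower} by $\mathcal E$, and put $E_0=0$. For a tuple $y$, let
\[
\Phi(y)=\sum_{a,b,c}\overline{\Gamma_{abc}}\,\tau(y_ay_by_c).
\]
Let $y,z$ be tuples and $\Delta=y-z$. Write $y=w+\Delta/2$ and $z=w-\Delta/2$. Expanding, and using the cyclic symmetry of $\Gamma$ and $\tau$, we find
\begin{equation}\label{eq:cubic}
\Phi(y)-\Phi(z)=\frac32\sum_{a,b,c}\overline{\Gamma_{abc}}\,\tau\big(\Delta_a(y_by_c+z_bz_c)\big)-\frac12\Phi(\Delta).
\end{equation}

Take for $y$ and $z$ the sums of the $X_i$ and of the $G_i$ over $k<i\le k+\ell$. Then $\Phi(y)=\ell|\Gamma|^2$, $\Phi(z)=0$ and $\Delta=E_{k+\ell}-E_k$. Define
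\[
T_{k,\ell,a}=\frac1\ell\sum_{b,c}\overline{\Gamma_{abc}}\,(y_by_c+z_bz_c-2\ell\delta_{bc}).
\]
By \eqref{eq:voiculescu}, $\|\Delta_c\|\le(4+\beta)\sqrt\ell$. Also $\|\Delta_a\|_2\le2\mathcal E$ when $k+\ell\le n$. Since $\tau(\Delta_a)=0$, equation \eqref{eq:cubic} gives
\begin{equation}\label{eq:onescale}
\Big||\Gamma|^2-\frac32\sum_a\tau\big((E_{k+\ell,a}-E_{k,a})T_{k,\ell,a}\big)\Big|\le\frac{C_x\mathcal E^2}{\sqrt\ell},
\end{equation}
where $C_x$ depends only on the law of $x$.

\textbf{2}. Let $\mathcal L$ be the set of powers of two in $[n^{1/4},n^{1/2}]$, and let $\Lambda$ be their number. Then $\Lambda$ is comparable to $\log n$ for large $n$. Consider nested intervals $I_\ell$ with $|I_\ell|=\ell$, where $\ell$ runs over a subset of $\mathcal L$. Put $\omega_{ij}=\sum_\ell\ell^{-1}1_{\{i,j\in I_\ell\}}$. Then
\[
\sum_{i,j}\omega_{ij}^2=\sum_{\ell,\ell'}\frac{\min\{\ell,\ell'\}}{\max\{\ell,\ell'\}}\le3\Lambda,\qquad
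\sum_i\omega_{ii}^2=\sum_{\ell,\ell'}\frac1{\max\{\ell,\ell'\}}\le\Lambda^2n^{-1/4}.
\]
The words $X_{i,b}X_{j,c}$ with $i\ne j$ are orthonormal in $L^2$. The centered terms with $i=j$ are orthogonal for different $i$, and they are bounded by \eqref{eq:diagonal}. Thus, for every $h\in\C^d\otimes\C^d$ and large $n$,
\begin{equation}\label{eq:orthogonal}
\Big\|\sum_{i,j}\omega_{ij}\sum_{b,c}h_{bc}(X_{i,b}X_{j,c}-\delta_{ij}\delta_{bc})\Big\|_2
\le\big(\sqrt{3\Lambda}+\beta\Lambda n^{-1/8}\big)|h|\le2\sqrt\Lambda\,|h|.
\end{equation}
The same estimate holds for the $G_i$, with $2\sqrt d$ in place of $\beta$.

\textbf{3}. Sum \eqref{eq:onescale} over $\ell\in\mathcal L$ and $0\le k\le n-\ell$. The coefficient of $E_{k,a}$ in the result is
\[
M_{k,a}=\sum_{\ell\in\mathcal L}\big(1_{\{k\ge\ell\}}T_{k-\ell,\ell,a}-1_{\{k\le n-\ell\}}T_{k,\ell,a}\big).
\]
The intervals that end at $k$ are nested, and so are those that begin at $k+1$. Hence $M_{k,a}$ is a signed sum of four expressions of the form \eqref{eq:orthogonal}, with $h_{bc}=\overline{\Gamma_{abc}}$. It follows that
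\[
\Big(\sum_a\|M_{k,a}\|_2^2\Big)^{1/2}\le8\sqrt\Lambda\,|\Gamma|.
\]
For each $\ell$, the number of values of $k$ lies between $n/2$ and $n$. The Cauchy--Schwarz inequality now yields
\[
\tfrac12\Lambda|\Gamma|^2\le12\,\mathcal E\sqrt\Lambda\,|\Gamma|+C_x\Lambda\,\mathcal E^2n^{-1/8}.
\]
If $\mathcal E>|\Gamma|\sqrt\Lambda$, there is nothing to prove. Otherwise the last term is at most $\Lambda|\Gamma|^2/4$ for $n\ge n_0$, and we get $\mathcal E\ge|\Gamma|\sqrt\Lambda/48$. This proves \eqref{eq:lower}.
\end{proof}

A coboundary as in \eqref{eq:coboundary} has bounded partial sums. So Theorems~\ref{thm:main} and \ref{thm:stationary} show that the following four statements are equivalent.
\begin{enumerate}
\item[(a)] All joint third moments of $x$ vanish.
\item[(b)] Some coupling has $\sup_{n,a}\|E_{n,a}\|<\infty$.
\item[(c)] Some coupling has $\max_a\|E_{n,a}\|_2=o(\sqrt{\log n})$.
\item[(d)] Some stationary coupling has $X_0-G_0=\alpha(U)-U$ with $U$ bounded.
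\end{enumerate}

\subsection{Three examples}

Let $u_i$ be the canonical unitaries of the generators of the free group $\mathbb F_\infty$, and let $X_i=(u_i+u_i^*)/\sqrt2$. Here $\Gamma=0$. Thus the operators $\sum_{i\le n}X_i$ stay within a universal distance of a semicircular walk for all time. By \cite{Bartfai}, no non-Gaussian classical random walk has the corresponding property.

Let $x$ be the triple of Pauli matrices with the normalized trace. For a real unit vector $\theta$, the element $x(\theta)$ has the symmetric Bernoulli law. Any one direction can therefore be coupled with bounded error. However, $\tau(x_1x_2x_3)=\sqrt{-1}$, so the best error for the three components together has order $\sqrt{\log n}$. This obstruction has no commutative analogue.

Let $x$ be a centered free Poisson variable of rate one, so that $d=1$ and $\Gamma=1$. On the full Fock space over $\ell^2$, free copies of $x$ are given by $X_i=\ell(e_i)+\ell(e_i)^*+\Pi_i$, where $\Pi_i$ projects onto the tensors that begin with $e_i$ \cite{Speicher}. With $G_i=\ell(e_i)+\ell(e_i)^*$, we get $\|E_n\|=1$ for every $n$. The vacuum state is not a trace on the algebra generated by both sequences, so this is not a coupling in the sense of \cite{BiV}. Theorem~\ref{thm:main} shows that the trace property costs exactly the order $\sqrt{\log n}$.

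\subsection{Earlier bounds for the same error}\label{sec:earlier}

Fix $x$. The single-time results \cite{Cebron,CFM} couple a sum of $\ell$ copies of $x$ with its semicircular counterpart, with an $L^2$ error bounded uniformly in $\ell$. Divide $\{1,\dots,n\}$ into blocks of length $\ell$ and take free copies of this coupling. The complete blocks contribute an error of order $\sqrt{n/\ell}$, and the last incomplete block contributes $\sqrt\ell$. The best choice of $\ell$ gives $n^{1/4}$. The operator norm estimate \eqref{eq:clt}, combined with \eqref{eq:voiculescu} in the same way, leads to the same order. The resulting orders for the error up to time $n$ are
\[
\begin{array}{rl}
\text{Theorem~\ref{thm:main}, }\Gamma=0: & 1\ \text{ in operator norm},\\
\text{Theorem~\ref{thm:main}, }\Gamma\ne0: & \sqrt{\log n}\ \text{ in operator norm, optimal even in }L^2,\\
\text{blocks and \cite{Cebron,CFM}}: & n^{1/4}\ \text{ in }L^2.
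\end{array}
\]

\begin{thebibliography}{99}

\bibitem{Bartfai} P.~B\'artfai, Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation, \emph{Studia Sci. Math. Hungar.} 1 (1966), 161--168.

\bibitem{BV95} H.~Bercovici and D.~Voiculescu, Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables, \emph{Probab. Theory Related Fields} 103 (1995), 215--222.

\bibitem{BCG} P.~Biane, M.~Capitaine and A.~Guionnet, Large deviation bounds for matrix Brownian motion, \emph{Invent. Math.} 152 (2003), 433--459.

\bibitem{BS} P.~Biane and R.~Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space, \emph{Probab. Theory Related Fields} 112 (1998), 373--409.

\bibitem{BiV} P.~Biane and D.~Voiculescu, A free probability analogue of the Wasserstein metric on the trace-state space, \emph{Geom. Funct. Anal.} 11 (2001), 1125--1138.

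\bibitem{Cebron} G.~C\'ebron, A quantitative fourth moment theorem in free probability theory, \emph{Adv. Math.} 380 (2021).

\bibitem{CFM} G.~C\'ebron, M.~Fathi and T.~Mai, A note on existence of free Stein kernels, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1583--1594.

\bibitem{CG} G.~P.~Chistyakov and F.~G\"otze, Limit theorems in free probability theory. I, \emph{Ann. Probab.} 36 (2008), 54--90.

\bibitem{Dabrowski} Y.~Dabrowski, A non-commutative path space approach to stationary free stochastic differential equations, arXiv:1006.4351, 2010.

\bibitem{Eldan} R.~Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, \emph{Ann. Probab.} 48 (2020), 2494--2524.

\bibitem{FSWW} X.~Fang, Z.-Y.~Su, J.~Wang and X.~Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354, 2026.

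\bibitem{FN} M.~Fathi and B.~Nelson, Free Stein kernels and an improvement of the free logarithmic Sobolev inequality, \emph{Adv. Math.} 317 (2017), 193--223.

\bibitem{GJNS} W.~Gangbo, D.~Jekel, K.~Nam and D.~Shlyakhtenko, Duality for optimal couplings in free probability, \emph{Comm. Math. Phys.} 396 (2022), 903--981.

\bibitem{GS} A.~Guionnet and D.~Shlyakhtenko, Free monotone transport, \emph{Invent. Math.} 197 (2014), 613--661.

\bibitem{Haagerup} U.~Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem{Jekel} D.~Jekel, Conditional expectation, entropy, and transport for convex Gibbs laws in free probability, \emph{Int. Math. Res. Not.} (2022), no.~6.

\bibitem{KMT1} J.~Koml\'os, P.~Major and G.~Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.

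\bibitem{KMT2} J.~Koml\'os, P.~Major and G.~Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. II, \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976), 33--58.

\bibitem{Lehec} J.~Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.

\bibitem{NSS} A.~Nica, D.~Shlyakhtenko and R.~Speicher, Operator-valued distributions. I. Characterizations of freeness, \emph{Int. Math. Res. Not.} (2002), 1509--1538.

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{RX} \'E.~Ricard and Q.~Xu, Khintchine type inequalities for reduced free products and applications, \emph{J. Reine Angew. Math.} 599 (2006), 27--59.

\bibitem{Ruan} Y.~Ruan, Simultaneous coordinate-wise Wasserstein central limit theorem in high dimensions, arXiv:2611.33258, 2026.

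\bibitem{Speicher} R.~Speicher, A new example of `independence' and `white noise', \emph{Probab. Theory Related Fields} 84 (1990), 141--159.

\bibitem{V85} D.~Voiculescu, Symmetries of some reduced free product $C^*$-algebras, in \emph{Lecture Notes in Math.} 1132, Springer, 1985, 556--588.

\bibitem{V86} D.~Voiculescu, Addition of certain non-commuting random variables, \emph{J. Funct. Anal.} 66 (1986), 323--346.

\bibitem{V98} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory. V, \emph{Invent. Math.} 132 (1998), 189--227.

\bibitem{Zaitsev} A.~Yu.~Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, \emph{ESAIM Probab. Stat.} 2 (1998), 41--108.

\end{thebibliography}
\end{document}
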